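\documentclass[aps,prl,twocolumn,amsmath,amssymb]{revtex4-1}

\usepackage{bm}

\begin{document}

\title{Limited extent of strong wave turbulence spectra for elastic thin plate}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of elastic wave turbulence give the weak turbulence spectrum at low
energies and a steeper one, close to $k^{-0.3}$, at high energies.
We prove from the F\"{o}ppl--von K\'{a}rm\'{a}n equation that the steeper spectrum
cannot be the inertial-range law of a cascade, however strong the forcing.
In every steady state with power input $P$ and hyperviscosity $\nu$,
the mean energy below an inertial wavenumber $N$ is at least of order
$N(P/\Lambda)^{1/2}$, where $\Lambda$ is the sum of $\log(1/\nu)$,
the mean square force and the mean stretching energy.
No closure, isotropy or restriction on intermittency is used.
A range $k^{\alpha}$ followed by a weak turbulence tail must end at a wavenumber
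bounded by a power of $\log(1/\nu)$ if $\alpha<2\sqrt{2}-3\approx-0.17$.
The same holds for all $\alpha<0$ if the stretching energy grows at most as a power
of $\log(1/\nu)$.
The underlying rate of energy transfer is attained by exact solutions,
including its logarithmic factor.
\end{abstract}

\maketitle

A turbulent energy spectrum can be approached in two ways.
One is to predict it from a statistical closure,
as the weak turbulence theory (WTT) does for weakly nonlinear waves~\cite{zak}.
The other is to bound the energy flux by means of the equation of motion,
and thereby to exclude the spectra that are too steep to carry a cascade.
The second way, taken for vortical flows by Onsager~\cite{onsager}
and by Sulem and Frisch~\cite{sulem}, gives less detail,
but it remains open when the nonlinearity is strong.

Thin elastic plates display both weak and strong nonlinearity.
WTT predicts the energy spectrum
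$\mathcal{E}(k)\propto k(\log(k_{\ast}/k))^{1/3}$~\cite{during06}.
Experiments give approximately $k^{-0.2}$~\cite{boudaoud,mordant},
which was later attributed to broadband damping~\cite{humbert},
and dimensional analysis suggests $k^{-1}$ and $k^{-1/3}$~\cite{nazarenko}.
Yokoyama and Takaoka~\cite{yt13} simulated the F\"{o}ppl--von K\'{a}rm\'{a}n (FvK)
equation with small-scale damping.
They found the WTT spectrum at low energies,
$k^{-0.30\pm0.04}$ at high energies,
and the two side by side at moderate energies.

Subsequent studies located the separation wavenumber~\cite{yt14,mordant17},
related the strong range to folds and developable cones~\cite{miquel},
and found $k^{-5/3}$ in plates without bending stiffness~\cite{during19}.
These results rest on simulations, experiments and scaling arguments.
D\"{u}ring and Krstulovic~\cite{during18} derived an exact flux law for a mixed
structure function, and pointed out that Onsager's question had not been
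addressed for plates.
For the forced nonlinear Schr\"{o}dinger equation,
flux laws~\cite{bedrossian} and lower bounds on high Sobolev norms~\cite{huang}
are known.
We know of no published bound on the spectrum of the FvK equation.

In this work we prove such a bound.
It shows that the strong spectrum has to give way to a shallower one at every
level of forcing, and it limits the wavenumber at which this happens.
Two ideas are borrowed from the theory of dispersive equations:
the almost conserved filtered energy of Colliander
{\itshape et al.\/}~\cite{ckstt},
and the space-time estimate of Herr and Kwak~\cite{herr}.
We combine them with the geometric structure of the plate nonlinearity
and with a truncated energy balance,
which dispenses with high-order moments of the wave field.

The FvK equation for the displacement $\zeta$, the momentum $p$
and the Airy stress potential $\chi$ reads
\begin{align}
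 &\partial_t\zeta=p,\qquad
  \partial_t p=-\Delta^2\zeta+\{\zeta,\chi\},\nonumber\\
 &\Delta^2\chi=-\tfrac12\{\zeta,\zeta\},
\end{align}
where $\{a,b\}=a_{xx}b_{yy}+a_{yy}b_{xx}-2a_{xy}b_{xy}$.
The units are such that the plate is the periodic square $\mathbb{T}^2$ of side
$2\pi$ and the linear frequency is $k^2$.
The displacement is measured in $h/\sqrt{12(1-\sigma^2)}$,
with thickness $h$ and Poisson ratio $\sigma$.
All fields have zero mean.
An integral without a differential is a spatial average,
$\|\cdot\|_n$ is the corresponding $L^n$ norm,
and $\lesssim$ means $\leq$ up to an absolute constant.

We use the complex amplitude $u=w+iv$,
where $w=|\nabla|\zeta$ and $v=|\nabla|^{-1}p$.
Its Fourier components are $\sqrt{2}$ times the $a_{\bm{k}}$ of Ref.~\cite{yt13}.
Define a symmetric bilinear operator by
\begin{align}
 B(a,b)_{\bm{q}}=\sum_{\bm{k}+\bm{l}=\bm{q}}\beta(\bm{k},\bm{l})\,a_{\bm{k}}b_{\bm{l}},
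 \quad
 \beta=\frac{(\bm{k}\times\bm{l})^2}{k\,l\,q^2},
\end{align}
with $\beta=0$ for $\bm{q}=0$.
Then $s=\Delta\chi=B(w,w)/2$.
The energy is $\|\nabla u\|_2^2/2+V$,
where $V=\|s\|_2^2/2$ is the stretching energy.
The stress tensor is $\mathsf{T}s$, where $\mathsf{T}$ has the symbol
$\bm{q}^{\perp}\otimes\bm{q}^{\perp}/q^2$.
With $\hat\nabla=\nabla|\nabla|^{-1}$, a comparison of symbols gives
\begin{align}
 \int sB(a,b)=\int\hat\nabla a\cdot(\mathsf{T}s)\hat\nabla b
 \label{eq:dual}
\end{align}
for arbitrary $s$, $a$ and $b$.
We add a force $f$ and the hyperviscosity of Ref.~\cite{yt13},
$\Gamma=\nu\Delta^4$ with $0<\nu\leq1/e$, to obtain
\begin{align}
 \dot u&=i\Delta u+i\mathcal{N}[s]-\Gamma u+f,
 \label{eq:u}\\
 \mathcal{N}[s]&=\hat\nabla\cdot\big((\mathsf{T}s)\hat\nabla w\big).
 \nonumber
\end{align}
By Eq.~(\ref{eq:dual}), $\int b\,\mathcal{N}[s]=-\int sB(w,b)$.

A steady state is a stationary random process $(u,f)$ whose realizations solve
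Eq.~(\ref{eq:u}) and are continuous in time together with all their spatial
derivatives.
Its average is written $\langle\cdots\rangle$.
The force may depend on the state, so that holding $|a_{\bm{k}}|$ fixed in a few
modes, as in Ref.~\cite{yt13}, is allowed.
The power input and the dissipation rate of the linear energy are
\begin{align*}
 W=\mathrm{Re}\!\int\nabla\bar u\cdot\nabla f+\int sB(w,\mathrm{Re}f),
 \quad
 D=\|\Gamma^{1/2}\nabla u\|_2^2 .
\end{align*}
We suppose that $P=\langle W\rangle$ is positive,
and that $\langle W^2\rangle$, $\varepsilon=\langle D\rangle$ and
$F=\langle\|f\|_{H^3}^2\rangle$ are finite.
We put $\theta=P^2/\langle W^2\rangle$ and $L=\log(1/\nu)$.
The spectrum is averaged over octaves:
$k\mathcal{E}(k)$ is the sum of $l^2\langle|u_{\bm{l}}|^2\rangle/2$
over $k\leq l<2k$.

To measure the energy below a wavenumber $N\geq1$, we introduce
$J=(1-\Delta/N^2)^{-1}$, $\phi=-\Delta J=N^2(1-J)$ and $A=\phi^{1/2}$, and set
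\begin{align}
 &E_N=\tfrac12\|Au\|_2^2,\qquad s_N=\tfrac12B(Jw,Jw),\nonumber\\
 &H_N=E_N+\tfrac12\|s_N\|_2^2 .
\end{align}
In $E_N$ the modes with $k\ll N$ enter with their full linear energy,
and those with $k\gg N$ are reduced by $(N/k)^2$.

Our main result is the following.
{\itshape There is an absolute constant $c>0$ such that, in every steady state,
if $1\leq R\leq cN^2$ and
\begin{align}
 \Lambda R^2\leq cPN^2,\qquad
 (1+\varepsilon/P)^4\nu N^8R\leq cP,
 \label{eq:cond}
\end{align}
where $\Lambda=L+F+\min\{\langle V\rangle,\langle E_{\sqrt{R}}\rangle\}$, then}
\begin{align}
 \mathrm{Prob}\,(H_N>R)\geq\theta/4 .
 \label{eq:main}
\end{align}
The second condition in Eq.~(\ref{eq:cond}) places $N$ in the inertial range.
We may take $R=N[cP/(L+F+\langle V\rangle)]^{1/2}$
whenever this value meets the other conditions, and then
\begin{align}
 \langle H_N\rangle\geq\frac{\theta}{4}\,N
 \left(\frac{cP}{L+F+\langle V\rangle}\right)^{1/2}.
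 \label{eq:flat}
\end{align}
The right-hand side is the cumulative energy of a flat spectrum.
When the parameters other than $\nu$ are of order one,
the bound holds up to $N\approx\nu^{-1/9}$, apart from logarithms.

The consequence for the strong spectrum concerns a family of steady states with
$\nu\to0$, in which $P$ and $\theta$ are bounded below
and $F$ and $\varepsilon$ are bounded above.
These bounds are otherwise arbitrary, so the forcing may be as strong as desired.
Suppose that, with fixed $\mathcal{A}$ and $-1<\alpha<0$,
\begin{align}
 \mathcal{E}(k)\leq
 \begin{cases}
  \mathcal{A}k^{\alpha} & (k\leq k_{\mathrm{s}}),\\
  \mathcal{A}k_{\mathrm{s}}^{\alpha-1}k & (k\geq k_{\mathrm{s}}).
 \end{cases}
 \label{eq:shape}
\end{align}
This describes a strong range ending at $k_{\mathrm{s}}\in[1,\infty]$,
followed by a tail that rises no faster than the WTT spectrum.
Spectra with $\alpha\leq-1$ also satisfy Eq.~(\ref{eq:shape}).
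{\itshape Then, for small $\nu$ and with $C$ independent of $\nu$,}
\begin{subequations}
\label{eq:ks}
\begin{align}
 k_{\mathrm{s}}&\leq CL^{7/|\alpha^2+6\alpha+1|}
 \quad\text{if }\alpha<2\sqrt2-3,
 \label{eq:ksa}\\
 \min(k_{\mathrm{s}},\nu^{-1/10})&\leq
 C\big[L^2(L+\langle V\rangle)\big]^{1/(2|\alpha|)} .
 \label{eq:ksb}
\end{align}
\end{subequations}
For $\alpha=-0.30$ the first bound gives $k_{\mathrm{s}}\leq C\log^{10}(1/\nu)$,
whereas the viscous wavenumber grows as a power of $1/\nu$.
It also applies to $\alpha=-0.2$ and $-1/3$,
and it requires no information on the stretching energy.

To prove these statements, we first collect the properties of the nonlinearity.
Since $|\bm{k}\times\bm{l}|=|\bm{q}\times\bm{k}|=|\bm{q}\times\bm{l}|$,
we have $0\leq\beta\leq\min(k,l)/\max(k,l)$.
Let $\bar B(a,b)$ be $B(a,b)$ with all Fourier components of $a$ and $b$ replaced
by their moduli. Then
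\begin{subequations}
\label{eq:fourier}
\begin{align}
 \textstyle\sum_{\bm{q}}\bar B(a,b)_{\bm{q}}&\lesssim\|\nabla a\|_2\|\nabla b\|_2,
 \label{eq:f1}\\
 \|\bar B(a,b)\|_2&\lesssim\|\nabla a\|_2\|b\|_2,
 \label{eq:f2}\\
 \textstyle\sup_{\bm{q}}\bar B(a,b)_{\bm{q}}&\leq\|a\|_2\|b\|_2 .
\end{align}
\end{subequations}
The first is a Fourier version of the sharp regularity of the Airy
potential~\cite{favini}.
It follows from $\beta\leq kl/\max(k,l)^2$ by Schur's test, because
$\sum_{\bm{l}\neq0}l^{-1}\max(k,l)^{-2}\lesssim k^{-1}$.
The second follows from $\beta\leq(k/l)^{1/2}$ and the Sobolev embedding
$H^{1/2}\subset L^4$, and the third is the Cauchy--Schwarz inequality.
Therefore
\begin{align}
 \int\bar B(a_1,a_2)\bar B(a_3,a_4)
 \lesssim\|\nabla a_i\|_2\|\nabla a_j\|_2\|a_m\|_2\|a_n\|_2
 \label{eq:quad}
\end{align}
for every permutation $(i,j,m,n)$ of $(1,2,3,4)$.

By the Mikhlin multiplier theorem, the operators
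$\hat\nabla$, $\mathsf{T}$, $J^{1/2}$, $A/N$ and $A^{-1}$
are bounded on $L^n$ for $1<n<\infty$, uniformly in $N$.
So is $A_MA^{-1}$, where $A_M$ is $A$ taken at a wavenumber $1\leq M\leq N$.
In particular, $\|\nabla Ja\|_n+\|\phi a\|_n/N\lesssim\|Aa\|_n$.
Equation~(\ref{eq:dual}) gives $\|B(a,b)\|_2\lesssim\|a\|_4\|b\|_4$.
The identity $\beta l^2=kl\,(\bm{q}\times\bm{k})^2/(qk)^2$ gives in the same way
$\|B(a,\Delta b)\|_2\lesssim\|\nabla a\|_4\|\nabla b\|_4$.
Now
\begin{align*}
 B(a,\phi b)&=-B(Ja,\Delta Jb)+N^{-2}B(\phi a,\phi b),\\
 B(a,b)-B(Ja,Jb)&=N^{-2}[B(a,\phi b)+B(Jb,\phi a)],
\end{align*}
and hence
\begin{align}
 \|B(a,\phi b)\|_2+N^2\|B(a,b)-B(Ja,Jb)\|_2&\nonumber\\
 \lesssim\|Aa\|_4\|Ab\|_4&.
 \label{eq:filter}
\end{align}
Write $X=\|Au\|_4$.
From Eqs.~(\ref{eq:f1}) and (\ref{eq:filter}),
and from $\Delta s_N=-\{J\zeta,J\zeta\}/2$, we obtain for $1\leq M\leq N$
\begin{align}
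 &\|\mathsf{T}s_M\|_\infty\lesssim E_M,\qquad
  \|s-s_M\|_2\lesssim X^2/M^2,\nonumber\\
 &\|\nabla^2s_N\|_2\lesssim X^2 .
 \label{eq:stress}
\end{align}
Below we also allow $M=0$, meaning $s_0=0$ and $E_0=0$.

The tensor $\mathsf{T}s$ is divergence free for any $s$.
Splitting $w=Jw+N^{-2}\phi w$, we thus have
\begin{align*}
 A\mathcal{N}[s]=J^{1/2}\big(\mathsf{T}s:\nabla\hat\nabla Jw\big)
 +\frac{A}{N}\hat\nabla\cdot\Big((\mathsf{T}s)\hat\nabla\frac{\phi w}{N}\Big).
\end{align*}
No derivative falls on the stress, and H\"{o}lder's inequality yields
\begin{align}
 \|A\mathcal{N}[s_M]\|_2&\lesssim E_M\|Au\|_2,\nonumber\\
 \|A\mathcal{N}[s-s_M]\|_{4/3}&\lesssim\|s-s_M\|_2X .
 \label{eq:AN}
\end{align}

We next compute the energy budget at the wavenumber $N$.
The conservative terms of Eq.~(\ref{eq:u}) give $\dot w=-\Delta v$,
$\dot s_N=B(Jw,\phi v)$ and $\dot E_N=-\int sB(w,\phi v)$.
They therefore contribute to $\dot H_N$ the amount
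\begin{align}
 -\int(s-s_N)B(w,\phi v)
 -\frac{1}{2N^2}\,\mathrm{Im}\!\int s_NB(\phi u,\phi u).
 \label{eq:HN}
\end{align}
The second term contains a nonresonant oscillation, which we remove by a
correction to $H_N$.
Put $y=Ju$, so that $\phi u=-\Delta y$, and let
$Y=\sum_jB(\partial_jy,\partial_jy)$.
The elementary identity
\begin{align*}
 k^2l^2=-\tfrac12(\bm{k}\cdot\bm{l})(k^2+l^2)
 +\tfrac12(\bm{k}\cdot\bm{l})q^2-(\bm{q}\times\bm{k})(\bm{q}\times\bm{l})
\end{align*}
shows that $B(\phi u,\phi u)=(i/2)\dot Y^{\mathrm{lin}}+Z$.
Here $\dot Y^{\mathrm{lin}}$ is the derivative of $Y$ under $\dot y=i\Delta y$,
and $Z$ is a linear combination, with absolute coefficients, of the terms
$\partial_i\partial_jB(\partial_my,\partial_ny)$.
We define
\begin{align}
 \mathcal{K}=H_N+G,\qquad G=\frac{1}{4N^2}\int s_N\,\mathrm{Re}\,Y .
\end{align}
By Eq.~(\ref{eq:quad}), the quartic form $G$ is bounded by $N^{-2}$ times the
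product of the norms $\|A\cdot\|_2$ of its four arguments.
In particular, $|G|\lesssim E_N^2/N^2$.

The term with $\dot Y^{\mathrm{lin}}$ cancels in $\dot{\mathcal{K}}$,
whose conservative part is
\begin{align}
 &-\int(s-s_N)B(w,\phi v)-\frac{1}{2N^2}\int s_N\,\mathrm{Im}\,Z\nonumber\\
 &+\frac{1}{4N^2}\int B(Jw,\phi v)\,\mathrm{Re}\,Y\nonumber\\
 &+\frac{1}{2N^2}\sum_j\mathrm{Re}\!\int s_N
   B(\partial_jy,i\partial_jJ\mathcal{N}[s]).
 \label{eq:cons}
\end{align}
The first three terms are $O(X^4/N^2)$ by Eqs.~(\ref{eq:filter}) and
(\ref{eq:stress}), after two integrations by parts in the second.
In the last one we use Eq.~(\ref{eq:dual}),
$\|\mathsf{T}s_N\|_\infty\lesssim E_N$ and Eq.~(\ref{eq:AN}).
It is bounded by a constant times
$N^{-2}E_N(E_ME_N+\|s-s_M\|_2X^2)$.

The force contributes to $\dot{\mathcal{K}}$ the power $W$ and a remainder.
With $f_{\mathrm{r}}=\mathrm{Re}f$, the remainder is
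\begin{align*}
 &N^{-2}\,\mathrm{Re}\!\int(\phi\bar u)\Delta f
 -\int(s-s_N)B(w,f_{\mathrm{r}})\\
 &-\int s_N[B(w,f_{\mathrm{r}})-B(Jw,Jf_{\mathrm{r}})]+G^{\prime}(u)f .
\end{align*}
By Eqs.~(\ref{eq:f2}), (\ref{eq:filter}) and (\ref{eq:stress}),
the four terms are bounded respectively by $N^{-2}\|f\|_{H^3}$ times
$E_N^{1/2}$, $X^2E_N^{1/2}$, $E_NX$ and $E_N^{3/2}$, up to constants.

The hyperviscosity contributes
\begin{align*}
 -D_N-\int s_NB(Jw,\Gamma Jw)-G^{\prime}(u)\Gamma u,
\end{align*}
where $D_N=\|\Gamma^{1/2}Au\|_2^2$.
In a quartet of wavenumbers with zero sum,
each is at most three times the largest of the others.
We can therefore move one factor $\Gamma^{1/2}$ to another argument and apply
Eq.~(\ref{eq:quad}).
This gives $|G^{\prime}(u)\Gamma u|\lesssim E_ND_N/N^2$,
and it bounds the middle term by a constant times
\begin{align*}
 E_N\|\Gamma^{1/2}Jw\|_2^2\lesssim E_N(D_N/N^2+\nu N^6E_N).
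\end{align*}
Splitting the modes at $k=\kappa N$, with any $\kappa\geq1$, we also have
$D_N\leq2\kappa^8\nu N^8E_N+D/\kappa^2$.
Altogether, at every instant at which $E_N\leq R$, where $1\leq R\leq N^2$,
\begin{align}
 \dot{\mathcal{K}}&\geq W-C\left[\frac{X^4+R^2r}{N^2}
 +\kappa^8\nu N^8R+\frac{D}{\kappa^2}\right],
 \label{eq:budget}\\
 r&=L+\|f\|_{H^3}^2+E_M+\|s-s_M\|_2^2 ,\nonumber
\end{align}
with an absolute constant $C$.

Spatial concentration of the waves could make $X^4$ large,
but dispersion prevents it from lasting.
We use Theorem~1.2 of Ref.~\cite{herr}:
if the Fourier components of $z$ are supported on a set of $n\geq3$ lattice
points, then
\begin{align*}
 \|e^{it\Delta}z\|_{L^4([0,1/\log n]\times\mathbb{T}^2)}\lesssim\|z\|_2 .
\end{align*}
Let $U(t)=e^{t(i\Delta-\Gamma)}$, $I=[t_0,t_1]$ and $\mu=1+L|I|$.
We claim that the solution of $\dot z=(i\Delta-\Gamma)z+h_1+h_2$ satisfies
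\begin{align}
 &\sup_I\|z\|_2+\mu^{-1/4}\|z\|_{L^4}\nonumber\\
 &\quad\lesssim\|z(t_0)\|_2+\int_I\|h_1\|_2\,dt+\mu^{1/4}\|h_2\|_{L^{4/3}},
 \label{eq:str}
\end{align}
where the $L^4$ and $L^{4/3}$ norms are taken over $I\times\mathbb{T}^2$.

Consider first $h_1=h_2=0$.
For the modes $k\leq\nu^{-1/6}$ we apply the quoted theorem on $O(\mu)$
subintervals.
The factor $e^{-t\Gamma}$ is harmless, being a convolution with a kernel of
uniformly bounded $L^1$ norm.
The remaining modes have $\nu k^8\geq k^2$, so that
$\int_I\|\nabla z\|_2^2\,dt\leq\|z(t_0)\|_2^2$,
and we use $\|z\|_4^4\lesssim\|z\|_2^2\|\nabla z\|_2^2$.
The source $h_1$ is then included by Minkowski's inequality,
and duality gives the bound on $\sup\|z\|_2$ for $h_2$.
For the $L^4$ bound we follow Christ and Kiselev~\cite{christ}.
Bisect $I$ repeatedly so that $\int\|h_2\|_{4/3}^{4/3}dt$ is halved each time.
At the $n$th stage, factor $U(t-t^{\prime})$ at each new division point.
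The two bounds just obtained show that the source in a left half produces in its
right half an $L^4$ norm $O(\mu^{1/2}2^{-3n/4}\|h_2\|_{L^{4/3}})$.
The $2^{n-1}$ right halves are disjoint,
so the stage contributes $O(\mu^{1/2}2^{-n/2}\|h_2\|_{L^{4/3}})$.
The sum over $n$ converges, which proves Eq.~(\ref{eq:str}).

Call $I$ a window if $E_N(t_0)\leq R$ and $\int_Ir\,dt\leq\delta$,
where $\delta$ is a small absolute constant.
In a window, $\mu\leq1+\delta$ and $\int_I\|Af\|_2\,dt\lesssim\delta$.
We apply Eq.~(\ref{eq:str}) to $z=Au$, with
$h_1=Af+iA\mathcal{N}[s_M]$ and $h_2=iA\mathcal{N}[s-s_M]$.
By Eq.~(\ref{eq:AN}), the nonlinear terms amount to $O(\delta^{1/2})$ times the
left-hand side and can be absorbed. Hence
\begin{align}
 \int_I(X^4+R^2r)\,dt\lesssim R^2 .
 \label{eq:window}
\end{align}

We cover the times in $[0,T]$ at which $E_N\leq R$ by successive windows.
Each begins at the first such time not preceding the end of the previous one,
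and ends when $\int_Ir\,dt=\delta$ or at $T$.
For $M=0$ their mean number is at most $1+T(L+F+2\langle V\rangle)/\delta$.
Alternatively, take $M=C_1\sqrt{R}$ with a large absolute constant $C_1$,
which is admissible for $R\leq N^2/C_1^2$.
Equations~(\ref{eq:stress}) and (\ref{eq:window}) then give
$\int_I\|s-s_M\|_2^2\,dt\leq\delta/2$ in each window.
The other terms of $r$ must supply the remaining $\delta/2$,
so the mean number is at most $1+2T(L+F+\langle E_M\rangle)/\delta$.
Moreover, $E_M\leq C_1^2E_{\sqrt{R}}$.
Choosing the better value of $M$ and letting $T\to\infty$, we find
\begin{align}
 \big\langle(X^4+R^2r)\,\mathbf{1}_{E_N\leq R}\big\rangle\lesssim\Lambda R^2 .
 \label{eq:mean}
\end{align}
Thus the flux through $N$, restricted to the times when $E_N\leq R$,
is at most of order $\Lambda R^2/N^2$.

It remains to confine the energy balance to such times.
For $R\leq cN^2$ with $c$ small, $E_N\leq8R$ implies $|G|\leq E_N/2$,
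and hence $E_N/2\leq\mathcal{K}\leq2H_N$.
Take a smooth function $\Psi$ with $0\leq\Psi^{\prime}\leq1$,
such that $\Psi^{\prime}=1$ on $[0,2R]$ and $\Psi^{\prime}=0$ beyond $3R$.
Let $\Phi=\Psi(\mathcal{K})$ if $E_N\leq8R$, and $\Phi=\Psi(3R)$ otherwise.
The two expressions agree for $6R\leq E_N\leq8R$.
Consequently $\Phi$ is bounded and $\dot\Phi=\psi\dot{\mathcal{K}}$,
where $0\leq\psi\leq1$, $\psi=1$ if $H_N\leq R$, and $\psi=0$ if $E_N\geq6R$.
The mean increment of $\Phi$ vanishes by stationarity.
Equations~(\ref{eq:budget}) and (\ref{eq:mean}), used at the level $6R$, give
\begin{align*}
 \langle\psi W\rangle\leq C_2
 \left[\Lambda R^2/N^2+\kappa^8\nu N^8R+\varepsilon/\kappa^2\right]
\end{align*}
with an absolute constant $C_2\geq1$.
For $\kappa^2=6C_2(1+\varepsilon/P)$ and small $c$,
the right-hand side is at most $P/2$ under Eq.~(\ref{eq:cond}).
On the other hand, the Cauchy--Schwarz inequality gives
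\begin{align*}
 \langle\psi W\rangle\geq
 P-\big[\langle W^2\rangle\,\mathrm{Prob}\,(H_N>R)\big]^{1/2}.
\end{align*}
This proves Eq.~(\ref{eq:main}).

To derive Eq.~(\ref{eq:ks}), put $N=\min(k_{\mathrm{s}},\nu^{-1/10})$.
In this paragraph the constants may depend on $\mathcal{A}$, $\alpha$ and the
bounds on $P$, $\theta$, $F$ and $\varepsilon$.
For $1\leq K\leq N$, Eq.~(\ref{eq:shape}) implies
$\langle E_K\rangle\leq CLK^{1+\alpha}$.
Indeed, the octaves below $K$ contribute $O(K^{1+\alpha})$ in total,
and so does each of the $O(L)$ octaves between $K$ and $\nu^{-1/4}$.
The higher modes contribute at most $K^2\nu^{3/2}\varepsilon$.
Similarly, summing over dyadic $k$,
\begin{align*}
 \langle\|s_N\|_2\rangle\leq C\langle\|Jw\|_{H^{1/2}}^2\rangle
 \leq C\sum_k\mathcal{E}(k)\min(1,N^4/k^4)
\end{align*}
is bounded.
By Markov's inequality, Eq.~(\ref{eq:main}) is false for
$R=C^{\prime}LN^{1+\alpha}$ with $C^{\prime}$ large.
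If $R>cN^2$, then $N\leq CL$, which is stronger than what we claim.
Otherwise one of the conditions in Eq.~(\ref{eq:cond}) must fail.
The second holds for small $\nu$, because $\nu N^8R\leq C^{\prime}L\nu^{1/10}$.
The first therefore fails, and
\begin{align*}
 N^{2|\alpha|}\leq CL^2\Lambda .
\end{align*}
The bound $\Lambda\leq C(L+\langle V\rangle)$ gives Eq.~(\ref{eq:ksb}).
The bound
$\Lambda\leq L+F+\langle E_{\sqrt{R}}\rangle\leq CL^{3/2}N^{(1+\alpha)^2/2}$
gives $N^{-(\alpha^2+6\alpha+1)}\leq CL^7$.
For $\alpha<2\sqrt2-3$ the exponent on the left is positive.
Then $N<\nu^{-1/10}$ for small $\nu$, so that $N=k_{\mathrm{s}}$,
and Eq.~(\ref{eq:ksa}) follows.

We also examine whether the rate $LR^2/N^2$ is an artifact of the estimates.
Let $\Pi_N=\int sB(w,\phi v)$ be the rate at which the nonlinearity removes $E_N$.
{\itshape For $f=0$, large $N$, $\nu=N^{-20}$ and $0<R\leq cN^2/L$,
Eq.~(\ref{eq:u}) has a solution on $[0,2\pi]$ with $E_N\leq R$ and}
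\begin{align}
 \int_0^{2\pi}\Pi_N\,dt\gtrsim LR^2/N^2 .
 \label{eq:sharp}
\end{align}
For $R\sim N(P/L)^{1/2}$, the level in Eq.~(\ref{eq:flat}),
this is a flux of order $P$ maintained over about $N^2$ wave periods.
The logarithm comes from the number of resonant rectangles on the lattice,
a mechanism known for the Schr\"{o}dinger equation~\cite{bourgain,faou}.

Take the square with vertices
$\bm{p}_1=(3,0)$, $\bm{p}_2=(5,0)$, $\bm{p}_3=(4,1)$ and $\bm{p}_4=(4,-1)$.
Let $S_j$ be the disk of radius $\rho N$ about $N\bm{p}_j$,
with $\rho$ small and fixed.
The initial amplitude $u^0_{\bm{k}}$ equals $\lambda/N$ in $S_1$, $S_2$ and $S_3$,
equals $i\lambda/N$ in $S_4$, and vanishes elsewhere.
For the free wave $e^{it\Delta}u^0$, the time integral selects the exact
resonances.
After symmetrization over the four wavenumbers it equals
\begin{align}
 \frac{\pi}{64}\sum
 \beta_{12}\beta_{34}\Big(\sum_{j}\epsilon_j\phi_{\bm{k}_j}\Big)\,
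 \mathrm{Im}\prod_{j}u_j .
 \label{eq:res}
\end{align}
The outer sum runs over signs $\epsilon_j=\pm1$ and wavenumbers with
$\sum\epsilon_j\bm{k}_j=0$ and $\sum\epsilon_jk_j^2=0$.
Here $\beta_{ij}=\beta(\epsilon_i\bm{k}_i,\epsilon_j\bm{k}_j)$,
and $u_j$ is $u^0_{\bm{k}_j}$ for $\epsilon_j=1$ and its conjugate otherwise.

For $\rho<1/4$ the centers of the disks obey the same linear relation as the
$\bm{k}_j$.
Their first components lie in $[3,5]$, so two signs are positive and two negative.
Either the two pairs occupy the same disks, and the product is real,
or one pair occupies $S_1,S_2$ and the other $S_3,S_4$.
At the centers,
\begin{align*}
 \phi_{N\bm{p}_3}+\phi_{N\bm{p}_4}-\phi_{N\bm{p}_1}-\phi_{N\bm{p}_2}
 =N^2\left(\tfrac{17}{9}-\tfrac{9}{10}-\tfrac{25}{26}\right)>0 .
\end{align*}
For small $\rho$, every term in Eq.~(\ref{eq:res}) is thus nonnegative.
Since $\beta(\bm{p}_3,-\bm{p}_1)$ and $\beta(\bm{p}_4,-\bm{p}_2)$ are positive,
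each rectangle with one vertex in each disk contributes at least a constant times
$\lambda^4/N^2$.

To count these rectangles, let $\bm{m}=(m_1,m_2)$ be a primitive lattice vector
with $m\leq\sqrt{N}$, directed within an angle $\rho/20$ of $(1,1)$,
and let $\bm{m}^{\prime}=(m_2,-m_1)$.
Choose $\bm{k}$ and integer multiples $a\bm{m}$ and $b\bm{m}^{\prime}$
within $\rho N/4$ of $N\bm{p}_1$, $N(1,1)$ and $N(1,-1)$, respectively.
There are at least a constant times $N^2(N/m)^2$ choices.
Each gives a different rectangle with vertices $\bm{k}$, $\bm{k}+a\bm{m}$,
$\bm{k}+b\bm{m}^{\prime}$ and $\bm{k}+a\bm{m}+b\bm{m}^{\prime}$.
Primitive vectors have positive density in every sector,
so $\sum_{\bm{m}}m^{-2}\gtrsim\log N$.
Hence the quantity~(\ref{eq:res}) is at least a constant times $L\lambda^4N^2$.

Finally, we pass from the free wave to the solution.
We have $\|u^0\|_2\lesssim\lambda$ and
$\|\mathcal{N}[s]\|_{4/3}\lesssim\|u\|_4^3$,
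with the corresponding bound for differences.
If $L\lambda^2$ is small, Eq.~(\ref{eq:str}) with $\mu\sim L$ makes the Duhamel
formula a contraction in $L^4([0,2\pi]\times\mathbb{T}^2)$.
Its solution is smooth by parabolic regularity and satisfies
\begin{align*}
 &\sup\|u\|_2\lesssim\lambda,\qquad\|u\|_{L^4}\lesssim L^{1/4}\lambda,\\
 &\|u-e^{it\Delta}u^0\|_{L^4}\lesssim(L\lambda^2+N^{-1})L^{1/4}\lambda .
\end{align*}
The term $N^{-1}$ accounts for replacing $U(t)u^0$ by $e^{it\Delta}u^0$,
which costs $O(\nu N^{17/2}\lambda)$.
The form $\Pi_N$ is bounded by a constant times $N^2$ times the product of the
$L^4$ norms of its four arguments.
Its time integral therefore differs from the quantity~(\ref{eq:res}) by
$O((L\lambda^2+N^{-1})L\lambda^4N^2)$.
Since $E_N\lesssim N^2\lambda^2$, Eq.~(\ref{eq:sharp}) follows on taking
$\lambda^2$ to be a small multiple of $R/N^2$.

In this Letter, we have shown that a steady cascade in an elastic plate needs at
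least the energy of the flat spectrum $(P/\Lambda)^{1/2}k^0$.
The termination of the strong range, observed at moderate energies in
Ref.~\cite{yt13}, is thereby a theorem for all energy levels.
If the power input stays bounded away from zero as $\nu\to0$,
the spectrum $k^{-0.30}$ can only be an intermediate range.
This does not contradict the fits made at fixed resolution,
since our constants have not been evaluated and depend on the forcing.
Nor does it contradict the spectrum $k^{-5/3}$ of Ref.~\cite{during19},
because the dispersion on which we rely is absent without bending stiffness.
The dependence $P^{1/2}$ is the one associated with exact resonances in
simulations of a periodic model system~\cite{hrabski}.

Several questions remain.
We have assumed, not proved, that steady states with a nonvanishing power input
exist.
The bound does not explain the value $-0.30$ inside the strong range,
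and it does not establish the WTT spectrum beyond it.
For $2\sqrt2-3\leq\alpha<0$ it needs control of the mean stretching energy.
The solutions that attain the transfer rate are constructed over a finite time
and are not steady states.
They do show that phase-coherent waves at the flat level transfer energy at the
full rate, which suggests that closing the gap between $k^0$ and $k^1$
will require a proof that the phases become random.

\end{document}
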